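\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\cF{\mathcal{F}}
\def\pmin{p_{\min}}
\def\pmax{p_{\max}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}
\newcommand{\pn}[1]{\|#1\|_{p\to p}}
\newcommand{\sn}[1]{\|#1\|_{\mathrm S}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{openproblem}[subsection]{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Universality of the Riesz transform on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,A_2,\dots$ be invertible real matrices of arbitrary sizes. We construct a metric of bounded geometry on $\RR^4\times\TT^2$, roughly isometric to $\RR^4$, for which the $L^p$ functional calculus of $d+d^*$ is that of the $A_j$, up to scaling and up to operators that are bounded for all $1<p<\infty$. In particular, the Riesz transform on $2$-forms is bounded on $L^p$ exactly when the orthogonal polar factors of the $A_j$ are uniformly bounded on $\ell^p$.

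All these manifolds satisfy two-sided Gaussian bounds on functions, have $L^p$ bounded Hodge projectors, and have no reduced $L^p$ cohomology. We deduce that the heat kernel criterion for the Riesz transform has no analogue for forms: the heat semigroup on forms may satisfy the Euclidean estimates for itself and for its $d$ and $d^*$ derivatives, on $L^1$ and on $L^\infty$, while the Riesz transform is bounded only on $L^2$. We also show that the lower and upper thresholds on $2$-forms are arbitrary, and that boundedness on forms is not stable under products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a complete Riemannian manifold, $D=d+d^*$ its Hodge--Dirac operator and $\Delta=D^2$ the Hodge Laplacian. The Riesz transform on $k$-forms is
\begin{equation}
T_k=d\Delta^{-1/2}.
\end{equation}
It is a partial isometry on $L^2$, and the problem is to find the exponents $p$ for which it is bounded on $L^p$.

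For $k=0$ there are general answers. Coulhon and Duong \cite{CD} proved boundedness for $1<p<2$ under volume doubling and a Gaussian upper bound, and Chen, Jiang, Li and Li \cite{CJLL} have now removed both hypotheses. For $p>2$, under two-sided Gaussian bounds, Auscher, Coulhon, Duong and Hofmann \cite{ACDH} showed that $T_0$ is bounded in an interval $(2,p_0)$ if and only if $\sqrt t\,de^{-t\Delta}$ is uniformly bounded in that interval; see \cite{CDLY} for a criterion valid on all complete manifolds. Carron, Coulhon and Hassell \cite{CCH} found the exact range on manifolds with Euclidean ends, and explained the failure for large $p$ by $L^p$ cohomology. They closed their paper by asking about stability under products, about the thresholds for forms, and about the link with cohomology in all degrees.

For $k>0$, boundedness is known under positivity of the Weitzenb\"ock curvature \cite{Ba} and under pointwise Gaussian bounds for the heat kernel on forms \cite{Si,CDS}. It always holds on suitable Hardy spaces if the volume is doubling \cite{AMR}. On asymptotically conic manifolds the range is governed by harmonic forms and by the cross-section \cite{GS}, and the $L^p$ growth of the heat semigroup on forms is studied in \cite{MO}. These results leave open whether $T_k$ is controlled by $L^p$ estimates for the heat semigroup and by cohomology, as $T_0$ is. Our aim is to show that it is not, and to say exactly what can happen: whatever a sequence of matrices does on $\ell^p$, the exterior derivative can do on $L^p$.

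\bigskip

The mechanism is as follows. Consider on $\RR^4\times\TT^2$ the metric
\begin{equation}\label{metric}
dx^2+e^{2\phi(x)}dy_1^2+e^{-2\phi(x)}dy_2^2 .
\end{equation}
If $y_1,y_2$ are the eigendirections of a hyperbolic automorphism of the torus, as in Sol geometry, then the fibres stay in a compact family of flat tori however large $\phi$ is. They also have constant area, so functions hardly see $\phi$. Forms do see it, since
$$
d(\alpha\wedge e^{\phi}dy_1)=(d\alpha+d\phi\wedge\alpha)\wedge e^{\phi}dy_1 .
$$
Thus the de Rham complex contains the Witten complex of $\phi$ \cite{Wi}. When $\phi$ is a slowly varying Morse function, the low energy part of the Witten differential is an incidence matrix between critical points, and handle slides allow us to choose this matrix.

For an invertible real matrix $A$ put
$$
\cD(A)=\begin{pmatrix}0&A^T\\ A&0\end{pmatrix},\qquad U(A)=A(A^TA)^{-1/2}.
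$$
These are the Dirac operator and the Riesz transform of the two-term complex defined by $A$. For $F\in C^4(\RR\setminus\{0\})$ let
$$
\|F\|_*=\max_{0\le i\le4}\ \sup_{\lambda\ne0}|\lambda^iF^{(i)}(\lambda)|
$$
be the Mikhlin norm. Bounded geometry means bounded curvature and positive injectivity radius. Our main result is

\begin{theorem}\label{main}
Let $A_1,A_2,\dots$ be invertible real matrices of arbitrary sizes. There are numbers $t_j>0$ and a complete metric of bounded geometry on $M=\RR^4\times\TT^2$ with the following properties.

{\rm(i)} $M$ is roughly isometric to $\RR^4$, and its heat kernel on functions satisfies two-sided Gaussian bounds. In every degree and for every $1<p<\infty$, the Hodge projectors are bounded on $L^p$, the reduced $L^p$ cohomology vanishes, and there is no nonzero closed and coclosed form in $L^p$.

{\rm(ii)} For $1<p<\infty$ and $\|F\|_*<\infty$ we have, with constants independent of $F$,
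$$
\|F\|_*+\pn{F(D)}\ \simeq\ \|F\|_*+\sup_j\pn{F(t_j\cD(A_j))}.
$$
For $1\le p\le\infty$ and a Schwartz function $G$, the family $G(sD)$, $s>0$, is bounded on $L^p$ if and only if the family $G(s\cD(A_j))$, $s>0$, $j\ge1$, is bounded on $\ell^p$.

{\rm(iii)} Let $1<p<\infty$. Then $T_k$ is bounded on $L^p$ for $k\ne2,3$. The operator $T_2$ is bounded on $L^p$ if and only if $\sup_j\pn{U(A_j)}<\infty$, and $T_3$ if and only if $\sup_j\pn{U(A_j)^T}<\infty$.
\end{theorem}

Particular choices of the $A_j$ give the following three results. In each of them $M$ has bounded geometry and satisfies (i).

\begin{corollary}\label{cor1}
There is a manifold $M$ on which, for forms of all degrees,
\begin{equation}\label{grad}
\pn{e^{-t\Delta}}+\sqrt t\,\pn{de^{-t\Delta}}+\sqrt t\,\pn{d^*e^{-t\Delta}}\le C,
\qquad t>0,\ 1\le p\le\infty,
\end{equation}
and $F(\sqrt\Delta)$ is bounded on $L^p$, $1<p<\infty$, whenever $\|F\|_*<\infty$, but $T_2$ is unbounded on $L^p$ for every $p\neq2$.
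\end{corollary}

\begin{corollary}\label{cor2}
Let $1\le\pmin\le2\le\pmax\le\infty$. There is a manifold $M$, whose heat semigroup on forms is uniformly bounded on $L^1$ and $L^\infty$, on which $T_2$ is bounded for $\pmin<p<\pmax$ and unbounded for $p\in(1,\infty)\setminus[\pmin,\pmax]$.
\end{corollary}

\begin{corollary}\label{cor3}
There is a manifold $M$ on which every $T_k$ is bounded on $L^p$ for all $1<p<\infty$ but, for every $p\ne2$, the heat semigroup on forms is not uniformly bounded on $L^p$ and the Riesz transform on forms of $M\times\RR$ is unbounded on $L^p$.
\end{corollary}

Several ingredients of the proof are classical. The identification of the small Witten complex with the Morse complex is due to Helffer and Sj\"ostrand \cite{HS}, and we compute it by integration over cells as in \cite{BZ,LNV}. The reduction of the Laplacian on forms of a torus bundle to a twisted complex on the base appears in Lott's work on collapsing \cite{Lo}. Finitely many eigenvalues of the Witten Laplacian on forms were prescribed by Jammes \cite{Ja}. Here we must prescribe the eigenforms as well, for infinitely many matrices of unbounded size, and control all the rest of the spectrum in $L^p$ with constants that do not depend on the matrices.

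Section~\ref{sec:calc} contains the multiplier estimates. We realize one matrix in section~\ref{sec:block}, glue in section~\ref{sec:glue}, and construct $M$ in section~\ref{sec:riesz}. The corollaries are derived in section~\ref{sec:heat}. Section~\ref{sec:coh} completes the proof of (i), and section~\ref{sec:conc} lists some questions that remain.

\section{Functional calculus}\label{sec:calc}

In this section $X$ is a complete manifold whose balls satisfy $V(x,Lr)\le CL^6V(x,r)$ for $L\geq1$, and whose scalar Laplacian $\Delta_0$ has a Gaussian heat kernel upper bound. We consider a symmetric operator $D$ of Dirac type on a Hermitian bundle over $X$, with
\begin{equation}\label{weitz}
D^2=\nabla^*\nabla+\mathcal W,\qquad \mathcal W\ge-K,\quad K\ge0 .
\end{equation}
Then $D$ is essentially self-adjoint and $e^{isD}$ propagates at unit speed \cite{Ch}. Moreover $|e^{-t(D^2+K)}\omega|\le e^{-t\Delta_0}|\omega|$ pointwise \cite{HSU}. The constants below depend on $D$ only through $K$ and the rank of the bundle.

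\emph{Notation.} We fix an even function $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For an operator $S$ on $L^2$ we compute $\pn S$ by testing on bounded, compactly supported sections, so that bounds pass to strong $L^2$ limits. We put
$$
\sn S=\sup_{1\le p\le\infty}\pn S,\qquad
N(G)=\max_{0\le i\le4}\ \sup_\lambda\,(1+\lambda^2)^2|G^{(i)}(\lambda)| .
$$
A linear map $F\mapsto\mathcal R(F)$ into operators is called \emph{tame} if $\pn{\mathcal R(F)}\le C_p\|F\|_*$ for $1<p<\infty$, and $\sup_{s>0}\sn{\mathcal R(G(s\,\cdot))}\le C_G$ for each Schwartz function $G$.

The first lemma follows the method of Cheeger, Gromov and Taylor \cite{CGT}. Define $G_l$ by $\hat G_0=\chi\hat G$ and $\hat G_l=(\chi(2^{-l}\cdot)-\chi(2^{1-l}\cdot))\hat G$ for $l\geq1$. Then $G=\sum_lG_l$, and the kernel of $G_l(rD)$ is supported in $\{d(x,y)\le2^lr\}$.

\begin{lemma}\label{wave}
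For $0<r\le1$ we have $\sn{G_l(rD)}\le C2^{-l}N(G)$. In particular $\sn{G(rD)}\le CN(G)$.
\end{lemma}

\begin{proof}
For $l\ge1$, $G_l$ is the convolution of $G$ with $2^l\beta(2^l\cdot)$, where $\beta$ is a Schwartz function all of whose moments vanish. Taylor's formula gives $(1+\lambda^2)^2|G_l(\lambda)|\le C2^{-4l}N(G)$, and this also holds for $l=0$. By domination, the kernel of
$$
(1+r^2K+r^2D^2)^{-2}=\int_0^\infty te^{-t}e^{-tr^2(D^2+K)}\,dt
$$
has $L^2$ norm in $x$ at most $C\int_0^\infty te^{-t}V(y,r\sqrt t)^{-1/2}dt\le CV(y,r)^{-1/2}$. So the kernel of $G_l(rD)$ has $L^2$ norm in $x$ at most $C2^{-4l}N(G)V(y,r)^{-1/2}$. The Cauchy--Schwarz inequality on $B(y,2^lr)$ gives the bound on $L^1$. The other exponents follow by duality and interpolation.
\end{proof}

\begin{lemma}\label{high}
The map $F\mapsto(F(1-\chi))(D)$ is tame.
\end{lemma}

\begin{proof}
We use the criterion of Duong and McIntosh \cite[Theorem 1]{DM}, whose proof applies unchanged to sections of a bundle. It says that an $L^2$ bounded operator $S$ is of weak type $(1,1)$ if there are operators $P_s$, with kernels dominated by Gaussians at scale $s$, such that the kernel $k_s$ of $S(I-P_s)$ satisfies
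\begin{equation}\label{dm}
\sup_{y,\,s}\int_{d(x,y)\ge s}|k_s(x,y)|\,dx<\infty .
\end{equation}
The weak type constant is controlled by this quantity and by the $L^2$ norm.

Take $P_s=e^{-s^2(D^2+K)}$, and put $\beta(\lambda)=\chi(\lambda/2)-\chi(\lambda)$. Then $1-\chi=\sum_r\beta(r\,\cdot)$, where $r$ runs over $1,\frac12,\frac14,\dots$. We have $(F\beta(r\,\cdot))(D)(I-P_s)=G(rD)$ with
$$
G(\lambda)=F(\lambda/r)\beta(\lambda)\big(1-e^{-s^2(\lambda^2/r^2+K)}\big),\qquad
N(G)\le C\|F\|_*\min(1,s^2/r^2).
$$
Only the $G_l$ with $2^lr\ge s$ contribute to \eqref{dm}. By Lemma~\ref{wave} their contribution is at most $C\|F\|_*\min(s^2/r^2,r/s)$, and the sum over $r$ is bounded. Interpolation and duality give the estimate for $1<p<\infty$.

Now let $F=G(s\,\cdot)$ with $G$ Schwartz. If $s\ge1$, then $N(F(1-\chi))\le C_G$. If $s\le1$, then $N(F\chi)\le C_G$, and Lemma~\ref{wave} applies to $G(sD)$ with $r=s$. In both cases $\sn{(F(1-\chi))(D)}\le C_G$.
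\end{proof}

\section{Block construction}\label{sec:block}

For a smooth function $\phi$ on Euclidean $\RR^4$ let $d_\phi=e^{-\phi}de^{\phi}$ and $D_\phi=d_\phi+d_\phi^*$. This operator depends only on $d\phi$, and satisfies \eqref{weitz} with
\begin{equation}\label{witten}
\mathcal W=|\nabla\phi|^2+\sum_{i,k}\partial_i\partial_k\phi\,[dx_i\wedge,\operatorname{int}_{\partial_k}].
\end{equation}
The last term has norm at most $4|\nabla^2\phi|$. We write $D[u]=D_{x_4+u}$, and let $\cU$ be the set of real $u\in C_c^\infty(\RR^4)$ such that
$$
|\nabla(x_4+u)|\le3,\qquad|\nabla^2u|\le1,\qquad 0\notin\operatorname{spec}D[u].
$$
For such $u$ we may take $K=4$. Note that $D[0]^2=\nabla^*\nabla+1$.

We begin with the Morse function. At a critical point $c$ of index $k$ we write $x-c=(x',x'')\in\RR^k\times\RR^{4-k}$.

\begin{lemma}\label{morse}
Let $\Gamma\in GL_N(\ZZ)$. There are $f\in C^\infty(\RR^4)$ and $\kappa,\eta>0$ with the following properties.

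{\rm(a)} $|\nabla f|\le2$, and $f=x_4$ outside a compact set.

{\rm(b)} The critical points of $f$ are $a_1,\dots,a_N$, of index $1$ and at one level $f_a$, and $b_1,\dots,b_N$, of index $2$ and at one level $f_b>f_a$. The closed balls of radius $\eta$ around them are disjoint, and on each of these $f=f(c)+\frac\kappa2(|x''|^2-|x'|^2)$.

{\rm(c)} Let $\sigma_c$ be the disc $\{x''=0,\ |x'|\le\eta\}$, suitably oriented. There are smooth singular $2$-chains $\tau_j$ in $\{f<f_b\}$ and $1$-chains $\tau_j'$ in $\{f<f_a\}$ with
$$
\partial(\sigma_{b_j}+\tau_j)=\sum_i\Gamma_{ji}\sigma_{a_i}+\tau_j' .
$$
\end{lemma}

\begin{proof}
By \cite[Lemma 8.2]{Mi} there is a function equal to $x_4$ outside a compact set, with exactly two critical points, nondegenerate and of indices $1$ and $2$, the first below the second. Place $N$ copies side by side, by translation in $x_1$. Let $X_-\subset X_0\subset X_+$ be sublevel sets below, between and above the two critical levels. Since $H_*(X_+,X_-)=0$, the boundary map
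$$
H_2(X_+,X_0)\to H_1(X_0,X_-)
$$
is an isomorphism of free groups of rank $N$. Each group has a basis formed by the descending discs.

The basis theorem \cite[Theorem 7.6]{Mi} concerns a connected $n$-dimensional cobordism whose critical points all have the same level and the same index $\lambda$, with $2\le\lambda\le n-2$. It says that the function can be changed in the interior, keeping the critical points on one level, so that the descending discs give any prescribed basis of the relative homology. We apply it between $X_0$ and $X_+$, with $\lambda=2$ and $n=4$. The handle slides in its proof take place near finitely many discs and arcs, so they are compactly supported and the noncompactness of the levels plays no role. We choose the basis for which the boundary map has matrix $\Gamma$.

By the disc theorem, after composing with a compactly supported diffeomorphism, the translated Euclidean coordinates are Morse charts. This gives (b) with $\kappa=1$. Statement (c) is the description of the boundary map at the level of chains, with $X_0$ and $X_-$ taken at the levels of $\partial\sigma_{b_j}$ and $\partial\sigma_{a_i}$.

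Finally, choose $0<\kappa\le1$ with $\kappa|\nabla f|\le1$, and replace $f$ by $h(|x|)f$. Here $h=\kappa$ on a ball containing the support of $f-x_4$ and all the chains, $0\le rh'(r)\le1$, and $h(r)=1$ for large $r$. Outside that ball the new function is $h(|x|)x_4$, whose gradient has length at most $2$ and whose $x_4$ derivative is positive. So (a) holds, and (b) and (c) are preserved.
\end{proof}

To pass from unimodular matrices to arbitrary ones we need a perturbation estimate that does not depend on the condition number.

\begin{lemma}\label{pert}
Let $B$ be an invertible real $N\times N$ matrix, and let $B'=(I+E_1)B(I+E_2)$ with $E_i$ real and $\|E_i\|\le\epsilon\le\frac12$. Then
$$
\sn{F(\cD(B'))-F(\cD(B))}\le C_N\,\epsilon\,\|F\|_* .
$$
\end{lemma}

\begin{proof}
We have $\cD(B')=Z^T\cD(B)Z$ with $Z=(I+E_2)\oplus(I+E_1)^T$. Let $v,v'$ be real unit eigenvectors of $\cD(B),\cD(B')$, with eigenvalues $\lambda,\lambda'$. Then $\lambda'\langle Z^{-1}v,v'\rangle=\lambda\langle v,Zv'\rangle$, and hence
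$$
|\lambda'-\lambda|\,|\langle v,v'\rangle|\le2\epsilon(|\lambda|+|\lambda'|).
$$
Also $|F(\lambda')-F(\lambda)|\le C\|F\|_*|\lambda'-\lambda|/(|\lambda|+|\lambda'|)$. In orthonormal eigenbases the entries of $F(\cD(B'))-F(\cD(B))$ are $(F(\lambda')-F(\lambda))\langle v,v'\rangle$, so they are at most $C\epsilon\|F\|_*$.
\end{proof}

\begin{proposition}\label{block}
Let $A$ be an invertible real $n\times n$ matrix. There are $u\in\cU$, $\rho\ge2$, a number $t>0$ as small as we wish, and a linear map $\iota$ from $\CC^n\oplus\CC^n$ to compactly supported forms, sending the first summand to $1$-forms and the second to $2$-forms, such that

{\rm(a)} $\pn Y\le\pn{\iota Y\iota^*}\le5\pn Y$ for all matrices $Y$ and all $1\le p\le\infty$;

{\rm(b)} the potential \eqref{witten} of $D[u]^2$ is at least $-4\rho^{-2}$;

{\rm(c)} $\sn{(F\chi(\rho\,\cdot))(D[u])-\iota F(t\cD(A))\iota^*}\le C\|F\|_*$, with an absolute constant $C$.
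\end{proposition}

\begin{proof}
We use three parameters, chosen in this order: a large integer $q$, a small $\delta>0$, and a large $R$.

\emph{The integer matrix.} Let $A'$ be the entrywise integer part of $qA$, so that $A'=(I+O(1/q))qA$. Write its Smith normal form as $A'=P\Sigma Q$, with $P,Q\in GL_n(\ZZ)$ and $\Sigma$ positive diagonal. Put $N=2n$ and
$$
\Gamma=\begin{pmatrix}A'&P\\-Q&0\end{pmatrix}\in GL_N(\ZZ),\qquad
W=\begin{pmatrix}I&0\\0&\delta I\end{pmatrix}.
$$
Since $QA'^{-1}P=\Sigma^{-1}$, we have
\begin{equation}\label{schur}
W\Gamma W=\begin{pmatrix}I&0\\-\delta QA'^{-1}&I\end{pmatrix}
\begin{pmatrix}A'&0\\0&\delta^2\Sigma^{-1}\end{pmatrix}
\begin{pmatrix}I&\delta A'^{-1}P\\0&I\end{pmatrix}.
\end{equation}
So the cost of making the matrix unimodular is an extra block that is diagonal.

Let $f$ be given by Lemma~\ref{morse}. Choose $\psi\in C_c^\infty(\RR^4)$, constant on the ball of radius $\eta$ around each critical point, with $e^{\psi(a_i)}=e^{-\psi(b_i)}=W_{ii}$. Put
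$$
\phi(x)=Rf(x/R)+\psi(x/R),\qquad u=\phi-x_4,\qquad\rho^2=R/\kappa,
$$
and write $D=D_\phi=D[u]$. For large $R$ we have $|\nabla\phi|\le3$ and $|\nabla^2\phi|=O(1/R)$. Away from fixed neighbourhoods of the critical points of $f$, dilated by $R$, the potential $\mathcal W$ is bounded below by a positive constant independent of $R$. On the ball $B(Rc,R\eta)$ we have $\phi=\phi(Rc)+(|x''|^2-|x'|^2)/2\rho^2$, with coordinates now centred at $Rc$. This proves (b). Below, $\theta$ denotes positive constants independent of $R$.

\emph{The small eigenvalues.} On $B(Rc,R\eta)$, $D^2$ agrees with a harmonic oscillator whose spectrum is $\{0,2\rho^{-2},4\rho^{-2},\dots\}$ and whose kernel is spanned by $e^{-(|x'|^2+|x''|^2)/2\rho^2}dx'$. Here $dx'$ is the volume form of $\sigma_c$. Let $0\le\zeta\le1$ be a cutoff supported in $B(0,\eta)$, equal to $1$ near $0$, with $\sqrt{1-\zeta^2}$ smooth. Put
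$$
g(x)=C_R\,\zeta(x/R)e^{-|x|^2/2\rho^2},\qquad \|g\|_2=1,\qquad g_c=g(x-Rc)\,dx' .
$$
The $g_c$ have disjoint supports, and $Dg_c$ and $D^4g_c$ are $O(e^{-\theta R})$ in every $L^p$.

Let $\zeta_c=\zeta(x/R-c)$ and $\zeta_\infty=(1-\sum\zeta_c^2)^{1/2}$. Then
$$
\|D\omega\|_2^2=\|D(\zeta_\infty\omega)\|_2^2+\sum_c\|D(\zeta_c\omega)\|_2^2-O(R^{-2})\|\omega\|_2^2 .
$$
If $\omega$ is orthogonal to all the $g_c$, then $\zeta_c\omega$ is orthogonal to the kernel of the corresponding oscillator, and so $\|D\omega\|_2^2\ge\frac32\rho^{-2}\|\omega\|_2^2$ for large $R$. By the min-max principle, the spectrum of $D$ in $[-1/\rho,1/\rho]$ consists of exactly $2N$ eigenvalues, all $O(e^{-\theta R})$. Their spectral projector is $\Pi=\chi(\rho D)$. It preserves degrees and commutes with $d_\phi$.

By (b), after a dilation of $\RR^4$ the operator $\rho D$ satisfies \eqref{weitz} with $K=4$. Lemma~\ref{wave}, applied to $(1-\chi(\lambda))/\lambda^4$, gives
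$$
\|g_c-\Pi g_c\|_p\le C\rho^4\|D^4g_c\|_p=O(e^{-\theta R}).
$$
Orthonormalizing the $\Pi g_c$ in each degree, we obtain a real orthonormal basis $(e_c)$ of the range of $\Pi$, consisting of smooth forms, with
\begin{equation}\label{close}
\|e_c-g_c\|_p=O(e^{-\theta R}),\qquad1\le p\le\infty .
\end{equation}
Write $d_\phi e_{a_i}=\sum_lm_{li}e_{b_l}$. In this basis $D$ acts on the range of $\Pi$ as $\cD(m)$.

\emph{The matrix $m$.} We apply Stokes' formula to $d(e^\phi e_{a_i})=\sum_lm_{li}e^\phi e_{b_l}$, on the chains of Lemma~\ref{morse} dilated by $R$. For $c$ of index $k$ we have $\int_{R\sigma_c}e^\phi g_c=\gamma_ke^{\phi(Rc)}$, where $\gamma_k>0$ depends only on $k$ and $R$ and lies between two powers of $R$. On $R\sigma_c$ we have $\phi\le\phi(Rc)$. On $R\tau_j$ and $R\tau_j'$ we have $\phi\le R(f_b-\theta)$ and $\phi\le R(f_a-\theta)$ respectively, because these chains are compact. With \eqref{close} for $p=\infty$, this gives
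\begin{align*}
\int_{R(\sigma_{b_j}+\tau_j)}e^\phi e_{b_l}&=\gamma_2e^{Rf_b}\big(e^{\psi(b_j)}\delta_{jl}+O(e^{-\theta R})\big),\\
\int_{R\partial(\sigma_{b_j}+\tau_j)}e^\phi e_{a_i}&=\gamma_1e^{Rf_a}\big(\Gamma_{ji}e^{\psi(a_i)}+O(e^{-\theta R})\big).
\end{align*}
Therefore
\begin{equation}\label{m}
m=t'\big(I+O(e^{-\theta R})\big)W\Gamma W,\qquad t'=\gamma_1\gamma_2^{-1}e^{-R(f_b-f_a)} .
\end{equation}
In particular $m$ is invertible, so $u\in\cU$. We set $t=qt'$, which tends to $0$ as $R\to\infty$.

\emph{Conclusion.} Let $\iota_0:\CC^{2N}\to L^2$ send the standard basis to the $g_c$. Then
$$
\iota_0^*\iota_0=I,\qquad\|\iota_0w\|_p=\|g\|_p\|w\|_p,\qquad\|\iota_0^*\omega\|_p\le\|g\|_{p'}\|\omega\|_p .
$$
Moreover $\|g\|_p\|g\|_{p'}\le\|g\|_1\|g\|_\infty$, which tends to $4$ as $R\to\infty$. So (a) holds for $\iota_0$, and for its restriction $\iota$ to the coordinates $a_i,b_i$ with $i\le n$.

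By \eqref{close}, for large $R$,
$$
\sn{F(D)\Pi-\iota_0F(\cD(m))\iota_0^*}\le\|F\|_* .
$$
By \eqref{schur}, \eqref{m} and three applications of Lemma~\ref{pert}, we can choose $q$, then $\delta$, then $R$ so that
$$
\sn{F(\cD(m))-F(t\cD(A))\oplus F(t'\delta^2\cD(\Sigma^{-1}))}\le\|F\|_* .
$$
The last summand is a direct sum of $2\times2$ matrices, so its norm on every $\ell^p$ is at most $2\|F\|_*$. This proves (c).
\end{proof}

\section{Gluing and error term}\label{sec:glue}

Let $\cF$ be the set of $F$ that vanish for $|\lambda|\geq1$ and satisfy $\|F\|_*\le1$. Then $F(D[0])=0$ for $F\in\cF$. We write $v_z=v(\cdot-z)$, so that $D[v_z]$ is a translate of $D[v]$.

\begin{lemma}\label{two}
Let $u,v\in\cU$.

{\rm(a)} $\sup_{F\in\cF}\sn{F(D[u])-1_BF(D[u])1_B}\to0$ as the ball $B$ increases to $\RR^4$.

{\rm(b)} For large $|z|$ we have $u+v_z\in\cU$, and as $|z|\to\infty$
$$
\sup_{F\in\cF}\sn{F(D[u+v_z])-F(D[u])-F(D[v_z])}\to0 .
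$$
\end{lemma}

\begin{proof}
We first prove both limits with $\cF$ replaced by a bounded subset of $C^4(\RR)$ consisting of functions $G$ supported in $[-1,1]$. Let $G^L=\sum_{l\le L}G_l$. By Lemma~\ref{wave}, replacing $G$ by $G^L$ changes each of the operators by $O(2^{-L})$ in the norm $\sn\cdot$, uniformly in $z$ once the supports of $u$ and $v_z$ are disjoint.

By finite propagation speed, the kernel of $G^L(D_\phi)$ at $(\cdot,y)$ is supported in $B(y,2^L+1)$ and depends only on $d\phi$ in that ball. Hence $G^L(D[u])-G^L(D[0])$ has a compactly supported kernel. Also
$$
G^L(D[u+v_z])-G^L(D[u])-G^L(D[v_z])+G^L(D[0])=0
$$
as soon as no such ball meets both supports. Since $G(D[0])=0$, both limits follow.

Now choose $0<\mu<1$ so that $D[u]$ and $D[v]$ have no spectrum in $[-\mu,\mu]$. Taking $G=\chi(\cdot/\mu)$, we find that $\|G(D[u+v_z])\|_{2\to2}<1$ for large $|z|$. So $D[u+v_z]$ has no spectrum in $[-\mu/2,\mu/2]$, and $u+v_z\in\cU$. We may therefore replace $F\in\cF$ by $F(1-\chi(2\,\cdot/\mu))$ without changing any of the operators. These functions form a bounded subset of $C^4(\RR)$.
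\end{proof}

Apply Proposition~\ref{block} to each $A_j$, obtaining $u_j,\rho_j,t_j,\iota_j$. We take the $t_j$ successively so small that
\begin{equation}\label{lac}
t_{j+1}\|A_{j+1}\|\le\mu_j/2,\qquad\text{where }\mu_j=t_j\|A_j^{-1}\|^{-1}.
\end{equation}
Choose a ball $B_j$, containing the supports of $u_j$ and of the range of $\iota_j$, for which the error in Lemma~\ref{two}(a) is at most $2^{-j}$. Then translate $u_j,\iota_j,B_j$, for $j=1,2,\dots$ in turn, so far that the $B_j$ are disjoint and tend to infinity, that $w_j=u_1+\dots+u_j$ lies in $\cU$, and that the error in Lemma~\ref{two}(b) for the sum $w_{j-1}+u_j$ is at most $2^{-j}$. Here $w_0=0$. Finally put
\begin{equation}\label{phi}
\phi=x_4+\sum_ju_j,\qquad\text{so that }|\nabla\phi|\le3,\quad|\nabla^2\phi|\le1 .
\end{equation}

\begin{proposition}\label{structure}
The operator $D_\phi$ has trivial kernel in $L^2$, and
$$
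F(D_\phi)=\sum_j\iota_jF(t_j\cD(A_j))\iota_j^*+\mathcal R(F),
$$
where $\mathcal R$ is tame.
\end{proposition}

\begin{proof}
By construction, for $F\in\cF$ and $0\le i\le J$,
$$
\Big\|F(D[w_J])-F(D[w_i])-\sum_{i<j\le J}1_{B_j}F(D[u_j])1_{B_j}\Big\|_{\mathrm S}\le2^{1-i}.
$$
As $J\to\infty$, $D[w_J]\to D_\phi$ on the common core $C_c^\infty$, hence in the strong resolvent sense. So if $F\in\cF$ is continuous on $\RR$, then
\begin{equation}\label{limit}
\Big\|F(D_\phi)-F(D[w_i])-\sum_{j>i}1_{B_j}F(D[u_j])1_{B_j}\Big\|_{\mathrm S}\le2^{1-i}.
\end{equation}
Apply this to $F=\chi(\cdot/\mu)/\|\chi\|_*$ and let $\mu\to0$. Since $D[w_i]$ and the $D[u_j]$ are invertible, the second and third terms tend strongly to $0$ on $L^2$. Thus the projector onto $\ker D_\phi$ has norm at most $2^{1-i}\|\chi\|_*$ for every $i$, and so it vanishes.

For general $F$, apply \eqref{limit} with $i=0$ to a multiple of $F\chi(1-\chi(\cdot/\mu))$, and let $\mu\to0$. This gives
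$$
\Big\|(F\chi)(D_\phi)-\sum_j1_{B_j}(F\chi)(D[u_j])1_{B_j}\Big\|_{\mathrm S}\le C\|F\|_* .
$$
Since $\rho_j\ge2$, we can split
$$
(F\chi)(D[u_j])=\chi(D[u_j])\,\big(F(1-\chi(\rho_j\,\cdot))\big)(D[u_j])+(F\chi(\rho_j\,\cdot))(D[u_j]).
$$
We have $\sn{\chi(D[u_j])}\le C$ by Lemma~\ref{wave}. By Proposition~\ref{block}(b), Lemma~\ref{high} applies with $K=4$ to $\rho_jD[u_j]$, after a dilation. So the first term is tame, with constants independent of $j$. The second term is described by Proposition~\ref{block}(c). The balls $B_j$ are disjoint, so the norm of a sum over $j$ is the supremum of the norms of its terms. Finally $(F(1-\chi))(D_\phi)$ is tame by Lemma~\ref{high}.
\end{proof}

\section{Riesz transform}\label{sec:riesz}

We can now define $M$. The matrix $\Theta=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is symmetric, with eigenvalues $e^{\pm\ell}$. Let $y_1,y_2$ be orthonormal coordinates on $\RR^2$ that diagonalize it, and let $\TT^2=\RR^2/\epsilon\ZZ^2$, where $\epsilon$ is a small absolute constant. The flat metrics $h_s=e^{2s}dy_1^2+e^{-2s}dy_2^2$ satisfy $\Theta^*h_s=h_{s+\ell}$. Consequently, for all real $s$, the torus $(\TT^2,h_s)$ has diameter at most $C\epsilon$ and first nonzero eigenvalue at least $c\epsilon^{-2}$.

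Give $M=\RR^4\times\TT^2$ the metric \eqref{metric}, with $\phi$ as in \eqref{phi}. It is complete and has volume form $dx\,dy$. In the orthonormal coframe $dx_i$, $e^\phi dy_1$, $e^{-\phi}dy_2$, the connection coefficients and the curvature are bounded independently of $\epsilon$. The projection to $\RR^4$ is a Riemannian submersion whose fibres have bounded diameter and constant area. So it is a rough isometry, and unit balls have volume bounded above and below. By \cite{CGT} the injectivity radius is positive, and it follows that $V(x,r)\simeq\min(r^6,r^4)$.

For manifolds of bounded geometry, volume doubling together with the scaled Poincar\'e inequality is invariant under rough isometries \cite{CS}, and it is equivalent to two-sided Gaussian bounds \cite{Sa}. Hence these bounds hold on $M$, and section~\ref{sec:calc} applies to $D=d+d^*$.

The torus acts on $M$ by isometries. Averaging over it is a projector which commutes with $d$ and $d^*$ and is a contraction on every $L^p$. If $\omega$ has average zero, its coefficients in the above coframe have mean zero on every fibre. The Bochner formula then gives
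$$
\|D\omega\|_2^2\ge\|\nabla\omega\|_2^2-C\|\omega\|_2^2\ge(\tfrac12c\epsilon^{-2}-C')\|\omega\|_2^2\ge\|\omega\|_2^2,
$$
once $\epsilon$ is small enough. On such forms $F(D)=(F(1-\chi))(D)$, which is tame by Lemma~\ref{high}.

The invariant forms are
$$
\alpha_0+\alpha_1\wedge e^\phi dy_1+\alpha_2\wedge e^{-\phi}dy_2+\alpha_3\wedge dy_1\wedge dy_2,
$$
with $\alpha_i$ forms on $\RR^4$. The four terms are pointwise orthogonal, and on them
$$
D=D_0\oplus D_\phi\oplus D_{-\phi}\oplus D_0 .
$$
Here $D_0$ is the Euclidean operator $d+d^*$. The map $F\mapsto F(D_0)$ is tame, by Mikhlin's theorem and because $G(D_0)$ has a Schwartz kernel when $G$ is Schwartz. The Hodge star of $\RR^4$, with a suitable sign in each degree, is a pointwise isometry that conjugates $d_\phi^*$ to $d_{-\phi}$, and hence $D_\phi$ to $D_{-\phi}$.

We have split the forms on $M$ into five summands, invariant under $d$ and $d^*$, by projectors that are bounded on every $L^p$. On three of them $F(D)$ is tame, and on the other two it is given by Proposition~\ref{structure}. In particular $\ker D=0$. By Proposition~\ref{block}(a), the sum in Proposition~\ref{structure} has norm comparable to $\sup_j\pn{F(t_j\cD(A_j))}$. This proves part (ii) of Theorem~\ref{main}.

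The operator $T_k$ is the component of $\sgn D$ from degree $k$ to degree $k+1$, and
$$
\sgn\cD(A)=\begin{pmatrix}0&U(A)^T\\U(A)&0\end{pmatrix}.
$$
In the summand of $D_\phi$, the matrices $U(A_j)$ go from $1$-forms to $2$-forms on $\RR^4$, that is, from $2$-forms to $3$-forms on $M$. In the summand of $D_{-\phi}$, the matrices $U(A_j)^T$ go from $3$-forms to $4$-forms on $M$. All other contributions to the $T_k$ are bounded on every $L^p$, $1<p<\infty$. This proves (iii).

Since $\ker D=0$, the projector onto the closure of the exact $k$-forms is
$$
T_{k-1}T_{k-1}^*=I-T_k^*T_k .
$$
On each of the five summands, at least one of $T_{k-1}$ and $T_k$ is bounded on all $L^p$, $1<p<\infty$. So the Hodge projectors are bounded. The rest of (i) is proved in section~\ref{sec:coh}.

\section{Heat kernel}\label{sec:heat}

We now choose the matrices. The first example compares a Rademacher sequence with a disjointly supported one, in the spirit of the abstract counterexamples to maximal regularity of Kalton and Lancien \cite{KL} and Fackler \cite{Fa}.

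\begin{proof}[Proof of Corollary~\ref{cor1}]
On $\{\pm1\}^N$ let $r_1,\dots,r_N$ be the coordinates, and let $E_k$ be the conditional expectation given the first $k$ of them. Put $Q_0=E_0$ and $Q_k=E_k-E_{k-1}$. On $\RR^{N+1}$, with basis $e_0,\dots,e_N$, let $\pi_k$ exchange $e_0$ and $e_k$, with $\pi_0=I$. Take the symmetric matrix
$$
A_N=\sum_{k=0}^N2^k\,Q_k\otimes\pi_k .
$$
If $F$ is even, then $F(s\cD(A_N))$ consists of two copies of $\sum_kF(2^ks)Q_k\otimes I$. This is a martingale transform, so its $\ell^p$ norm is at most $C_p\|F\|_\infty$ for $1<p<\infty$ \cite{Bu}. For $F=e^{-\lambda^2}$, summation by parts writes it as a combination of the $E_k$ with nonnegative coefficients of sum at most $1$, so it is a contraction for $1\le p\le\infty$. For the odd function $G=\lambda e^{-\lambda^2}$, the nonzero blocks of $G(s\cD(A_N))$ are $\sum_kG(2^ks)Q_k\otimes\pi_k$. Their norm on any $\ell^p$ is at most $2\sum_k|G(2^ks)|\le C$. Theorem~\ref{main}(ii) gives \eqref{grad} and the multiplier theorem for $\sqrt\Delta$.

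On the other hand, $U(A_N)=\sum_kQ_k\otimes\pi_k$ exchanges the two vectors
$$
\sum_{k\ge1}r_k\otimes e_0\qquad\text{and}\qquad\sum_{k\ge1}r_k\otimes e_k .
$$
By Khintchine's inequality, the ratio of their $\ell^p$ norms is comparable to $N^{1/2-1/p}$. Hence $\pn{U(A_N)}\to\infty$ for $p\ne2$, and we conclude by (iii).
\end{proof}

\begin{rem}
The Riesz transform is bounded on the Hardy spaces $H^p$ of forms of \cite{AMR}. So on this manifold $H^p$ differs from $L^p$ for every $p\ne2$.
\end{rem}

For the next two proofs let $v_0,\dots,v_N$ be the $\ell^2$ normalized indicator functions of disjoint sets of cardinalities $1,2,\dots,2^N$. Thus $\|v_k\|_p=2^{k(1/p-1/2)}$.

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $a=2^{1/2-1/\pmin}$ and $b=\sqrt{1-a^2}$. Let $O_i$ act on the coordinates $i-1,i$ of $\RR^{N+1}$ by $\left(\begin{smallmatrix}b&-a\\a&b\end{smallmatrix}\right)$, and let $O=O_N\cdots O_1$. Then
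$$
O_{kl}=0\ \ (k<l-1),\qquad|O_{kl}|\le a^{k-l}\ \ (k\ge l),\qquad O_{N0}=a^N .
$$
Let $U_N$ act as $O$ on the span of the $v_k$, and as the identity on its orthogonal complement. Up to an error of at most $2$, $\pn{U_N}$ is the $\ell^p$ norm of the matrix $(2^{(k-l)(1/p-1/2)}O_{kl})$. This is bounded in $N$ if $p>\pmin$, and unbounded if $p<\pmin$.

Perform the same construction with the exponent conjugate to $\pmax$, and transpose. We get orthogonal matrices that are uniformly bounded if $p<\pmax$ and unbounded if $p>\pmax$. Let $(A_j)$ run through both sequences. Then $U(A_j)=A_j$ and $\cD(A_j)^2=I$, so the corollary follows from (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Let $P_N$ be the orthogonal projector onto $v_0+v_N$, so that $\pn{P_N}\ge\frac12\,2^{N|1/p-1/2|}$. Take $A_N=I+P_N$. Then $U(A_N)=I$, and all the $T_k$ are bounded. For even $F$, the matrix $F(\cD(A_N))$ consists of two copies of $F(1)I+(F(2)-F(1))P_N$. Applying (ii) to $F(\cdot/t_N)$, we find that
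\begin{equation}\label{unb}
\sup_{s>0}\pn{F(sD)}=\infty,\qquad p\ne2,
\end{equation}
both for $F=e^{-\lambda^2}$ and for $F=(1+\lambda^2)^{-1/2}$.

Suppose that the Riesz transform on forms of $M\times\RR$ is bounded on $L^p$, and let $z$ be the coordinate on $\RR$. Apply it to forms without $dz$ and take the $dz$ component. It follows that $\partial_z(\Delta-\partial_z^2)^{-1/2}$ is bounded on $L^p$. Test this operator on $e^{i\xi z}h(\epsilon z)\omega$ and $e^{i\xi z}h(\epsilon z)\omega'$, with $h,\omega,\omega'$ smooth and compactly supported, and let $\epsilon\to0$. By Plancherel's formula we obtain $\pn{\xi(\xi^2+\Delta)^{-1/2}}\le C$ for all $\xi>0$. By \eqref{unb}, this forces $p=2$.
\end{proof}

\section{$L^p$ cohomology}\label{sec:coh}

The reduced $L^p$ cohomology of $M$ is the quotient of the closed forms in $L^p$ by the $L^p$ closure of $dC_c^\infty$. We show that it vanishes for $1<p<\infty$, whatever the $A_j$ are. We shall use a standard consequence of completeness: if $\omega$ and $d\omega$ are in $L^p$, then cutting off and mollifying approximates $\omega$ by forms in $C_c^\infty$ in the graph norm of $d$. The same holds with $D$ in place of $d$.

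Let $S_j=\chi(D/\mu_j)$, with $\mu_j$ as in \eqref{lac}. The matrix $\chi(t_i\cD(A_i)/\mu_j)$ is $0$ for $i\le j$ and $I$ for $i>j$. By Proposition~\ref{structure} and the splitting in section~\ref{sec:riesz}, $\sup_j\sn{S_j}<\infty$. Since $\mu_j\to0$ and $\ker D=0$, we have $S_j\to0$ strongly on $L^2$. By interpolation and density, $S_j\to0$ strongly on $L^p$.

Fix $j$ and put $H(\lambda)=(1-\chi(\lambda/\mu_j))/\lambda$. This function vanishes near $0$, so $H(D)$ is bounded on $L^p$ by Lemmas~\ref{wave} and~\ref{high}. The same is true of its component $Q=d^*\Delta^{-1}(I-S_j)$, which lowers degrees. On $C_c^\infty$ we have
$$
I-S_j=dQ+Qd=H(D)D .
$$
If $\omega\in L^p$ is closed, approximation gives $\omega-S_j\omega=dQ\omega$. Both $Q\omega$ and $dQ\omega$ are in $L^p$, so $dQ\omega$ lies in the closure of $dC_c^\infty$. Letting $j\to\infty$, we see that $\omega$ does too. If $\omega$ is also coclosed, the second identity gives $\omega=S_j\omega$ for all $j$, and hence $\omega=0$. This completes the proof of Theorem~\ref{main}.

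\section{Concluding remarks and open problems}\label{sec:conc}

Section 7 of \cite{CCH} derives two properties from the boundedness of $T_0$: a Hodge--de Rham theorem for $L^p$ cohomology, and injectivity of the map from $L^2$ to $L^p$ cohomology. On the manifolds of Theorem~\ref{main} both properties hold trivially, in all degrees and for all $1<p<\infty$. So these obstructions, even together with \eqref{grad}, cannot characterize boundedness on forms. Our manifolds have dimension $6$ and volume growth $r^4$, and therefore do not satisfy the Nash inequality in the form assumed there.

\begin{openproblem}
Does Theorem~\ref{main} hold for $n$-dimensional manifolds of bounded geometry that are roughly isometric to $\RR^n$?
\end{openproblem}

The factor $dy_1$ raises degrees by one. For $T_1$ our construction would therefore have to use critical points of indices $0$ and $1$, whose incidence matrices are those of graphs.

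\begin{openproblem}
Is $T_1$ universal in the same sense? Does the analogue of Theorem~\ref{main} hold in dimensions $3$, $4$ and $5$?
\end{openproblem}

Finally, the blocks are placed far apart, and the metric has no periodicity.

\begin{openproblem}
Does \eqref{grad} imply boundedness of the $T_k$ on a Galois covering of a closed manifold?
\end{openproblem}

\end{document}
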